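\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IEE}{\mathscr{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks[1]

\begin{document}

\title[Geometry of the ionization conjecture]{$\mathrm{RCD}(0,3)$ spaces and the geometry of the ionization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nonparabolic complete Riemannian $3$-manifold with nonnegative Ricci curvature or, more generally, a nonparabolic noncollapsed $\mathrm{RCD}(0,3)$ space. Consider the fermionic multi-particle Schr\"odinger operator of a molecule on $X$, with the Green function as Coulomb interaction. We prove the ionization conjecture in this setting: the maximal number $N_c$ of electrons bound by $M$ nuclei of total charge $Z$ satisfies
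$$
Z\leq N_c\leq Z+CM,
$$
where $C$ depends only on the number of spin states and on a bound for the Green function at unit distance from the nuclei. The ionization energy of a neutral atom is bounded uniformly in $Z$. The proof needs only volume bounds and Gaussian heat kernel bounds, so it also covers uniformly elliptic operators in $\IR^3$ with measurable coefficients. Thomas--Fermi asymptotics are replaced by a minimum principle for the energy of a test charge. We also show that no such estimate holds under a negative lower Ricci bound.
\end{abstract}

\maketitle

\section{Introduction}

An old problem of mathematical quantum mechanics asks how many electrons a molecule can bind. Given nuclei with charges $Z_j>0$ at points $R_1,\dots,R_M\in\IR^3$, let $E(n)$ be the bottom of the spectrum of
$$
\sum_{i=1}^n\Big(-\Delta_i-\sum_{j=1}^M\frac{Z_j}{|x_i-R_j|}\Big)+\sum_{1\leq i<j\leq n}\frac{1}{|x_i-x_j|}
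$$
on antisymmetric wave functions, and let $N_c$ be the largest $n$ with $E(n)<E(n-1)$. The \emph{ionization conjecture} (for atoms, Problem 9 in B. Simon's list \cite{Simon}) asserts that $N_c\leq Z+CM$, where $Z=\sum_jZ_j$.

E. Lieb \cite{Lieb} proved $N_c<2Z+M$. Large atoms were shown to be asymptotically neutral in \cite{LSST}, with power rates in \cite{FS,SSS}, and J. P. Solovej \cite{Solovej} proved the atomic conjecture in Hartree--Fock theory. For bosons it is false \cite{BL}. The conjecture itself, for charges $Z_j\geq1$, was established in a preprint by OpenAI \cite{OpenAI} in September 2026. That proof compares the electrons locally with Thomas--Fermi theory. It uses upper and lower semiclassical estimates \emph{with the same sharp constant}, as well as Newton's theorem on radial charges. Both tools are Euclidean, so one may ask:\vspace{2mm}

\emph{Which properties of space force molecules to be almost neutral?}\vspace{2mm}

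B. G\"uneysu \cite{Gun} asked the analogous question for Kato's regularity theorem on molecular eigenfunctions, and answered it in terms of the heat semigroup on $\mathrm{RCD}^*(K,N)$ spaces. We take the same point of view. The Coulomb interaction on a curved space is its Green function, as in the work on stability by Enciso \cite{Enciso}, G\"uneysu \cite{Gun2} and Stuart \cite{Stuart}.

Our main result (Theorem \ref{main}) states that the ionization conjecture follows from two-sided Gaussian heat kernel bounds and three-dimensional volume bounds. No constant in these hypotheses has to be sharp, and neither smoothness nor symmetry is required. In particular, the conjecture holds on \emph{every} nonparabolic complete $3$-manifold with $\mathrm{Ric}\geq0$, on its singular $\mathrm{RCD}$ counterparts, and for every uniformly elliptic divergence form operator in $\IR^3$ (Corollary \ref{cor}). In these classes there is no Newton theorem and no uniform local Weyl law. We are not aware of an earlier proof of even asymptotic neutrality for them.

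In the Euclidean case we obtain a new and short proof. It allows an arbitrary nuclear charge distribution, with $M$ the number of unit balls needed to cover it. It also excludes ground states at threshold, which are left aside in \cite{OpenAI}.

As an application, we show that ionization energies of atoms are bounded uniformly in $Z$, and that about $r^{-3}$ electrons lie at distance more than $r$ from the nucleus (Theorem \ref{atoms}). Finally, the global hypotheses cannot be replaced by local ones: on $3$-manifolds with uniformly bounded geometry, a nucleus of charge less than one can bind arbitrarily many electrons (Proposition \ref{counter}). Our constant depends on the size of the Green function at unit distance from the nuclei, and we leave open the following question:\vspace{2mm}

\emph{Can one constant $C$ be used for all nonparabolic complete $3$-manifolds with $\mathrm{Ric}\geq0$?}\vspace{2mm}

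Let us describe the proof. We spread the nuclear charge out to a reference density $\sigma$, and consider the lowest energy $W(x)$ of the molecule in the presence of a positive test charge at $x$. Suppose that $W$, corrected by the potential of $CM$ further charges, has a negative minimum. By the minimum principle, the electron density of the corresponding ground state must reach $\sigma$ near the minimum point. On the other hand, a lower bound for $W$ is an \emph{operator} inequality. It therefore also holds in the states obtained by removing one electron, however correlated these are. Harnack's inequality then shows that the removed electron feels only a small potential, and Pauli's principle makes the density smaller than $\sigma$. This is a contradiction.

The resulting Proposition \ref{screen} can be viewed as a quantum version of Teller's lemma from Thomas--Fermi theory \cite{LS}. Several ingredients have predecessors. Weighted removal of one electron is the method of \cite{Lieb}, and barriers of Sommerfeld type are central in \cite{Solovej}. Minimization over all particle numbers, a local length defined by the nuclear charge, and a bootstrap for the positive part of the field all occur in \cite{OpenAI}.

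\section{Balayage of point charges}\label{sec2}

Let $X\equiv(X,\dd,\m)$ be a complete locally compact geodesic space with a Radon measure of full support. Let $\IEE(f)=\int|\nabla f|^2d\m$ be a strongly local regular Dirichlet form in $L^2(X)$, where $|\nabla f|^2$ is the density of the energy measure, and let $H\geq0$ be the associated operator. We write $\m(x,r):=\m(B(x,r))$. Integrals are taken with respect to $\m$ unless indicated otherwise.

\begin{Definition}
Given $L\geq1$, we call $X$ \emph{$L$-admissible} if the following hold.
\begin{itemize}
\item Compactly supported Lipschitz functions $f$ are in the domain of $\IEE$, and $|\nabla f|\leq L\,\mathrm{Lip}(f)$.
\item $\m(x,r)\leq Lr^3$ and $\m(x,R)\leq L(R/r)^3\m(x,r)$ for all $x$ and $0<r\leq R$.
\item $e^{-tH}$ has a continuous kernel which satisfies, for all $t>0$ and $x,y\in X$,
$$
\frac{e^{-L\dd(x,y)^2/t}}{L\,\m(x,\sqrt t)}\leq p(t,x,y)\leq\frac{Le^{-\dd(x,y)^2/(Lt)}}{\m(x,\sqrt t)}.
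$$
\item $X$ is nonparabolic, that is, $g(x,r):=\int_r^\infty t\,\m(x,t)^{-1}dt<\infty$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{ex}
1. Every nonparabolic $\mathrm{RCD}(0,3)$ space which is noncollapsed, meaning $\m=\mathscr{H}^3$, is admissible with a universal $L$. The volume bounds follow from the Bishop--Gromov inequality and \cite{DG}, and the heat kernel bounds are proved in \cite{JLZ}. This includes all nonparabolic complete $3$-manifolds with $\mathrm{Ric}\geq0$.

2. Such a manifold remains admissible if its metric is replaced by a uniformly equivalent one \cite{SC}.

3. $\IR^3$ with $H=-\mathrm{div}(a\nabla)$ is admissible if $a$ is symmetric, measurable, bounded and uniformly elliptic \cite{Aronson}.
\end{Remark}

\emph{From here on $X$ is $L$-admissible, and the number $q\in\mathbb{N}$ of spin states is fixed.} The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $L$ and $q$. We call them structural.

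The Green function $G(x,y):=\int_0^\infty p(t,x,y)dt$ is continuous off the diagonal. For a measure or density $f$, we denote its potential by $Gf$. The definition gives
\begin{align}\label{green}
G(x,y)\approx g(x,\dd(x,y)),\qquad g(x,r)\gtrsim\frac{r^2}{\m(x,r)}\gtrsim\frac1r.
\end{align}
Moreover, $\m(x,r)\approx\m(y,r')$ and $g(x,r)\approx g(y,r')$ whenever $\dd(x,y)\lesssim r\approx r'$. The heat semigroup is conservative and Feller, so there is a Brownian motion $\mathbb{X}$ with transition density $p$ from every initial point (see \cite{FOT} for the general theory). We use it to construct a substitute for Newton's theorem. For divergence form operators, a related mean value formula comes from the obstacle problem \cite{BH}.

\begin{Lemma}\label{bal}
There are a structural $c_*\in(0,1/4)$ and probability densities $\omega_{y,r}$, measurable in $y\in X$ and $r>0$, with the following properties.\\
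a) $c\,1_{B(y,c_*r)}\leq\m(y,r)\,\omega_{y,r}\leq C\,1_{B(y,r)}$, and $G\omega_{y,r}\lesssim g(y,r)$.\\
b) The function $\Gamma_{y,r}:=G(y,\cdot)-G\omega_{y,r}$ satisfies $0\leq\Gamma_{y,r}\leq G(y,\cdot)1_{B(y,r)}$, $\int\Gamma_{y,r}\lesssim r^2$, and
$$
\Gamma_{y,r}(x)\gtrsim\frac1{\dd(x,y)}+\frac{r^2}{\m(y,r)}\quad\text{if }\dd(x,y)<c_*r.
$$
\end{Lemma}

\begin{proof}
Let $p_B$ be the heat kernel killed outside $B=B(y,R)$. By the strong Markov property, $p(t,y,x)-p_B(t,y,x)$ is at most the supremum of $p(t',y',x)$ over $t'\leq t$ and $\dd(y,y')=R$. The Gaussian bounds thus give a structural $\epsilon>0$ such that
\begin{align}\label{killed}
p_B(t,y,x)\gtrsim\m(y,\sqrt t)^{-1}\quad\text{if }\dd(x,y)\leq\sqrt t\leq\epsilon R.
\end{align}
In particular, the motion stays in $B$ up to time $(\epsilon R)^2$ with probability at least some $c_0>0$.

Fix $\lambda<1$ with $\lambda^3>1-c_0$, and put $r_k:=(1-\lambda)\lambda^kr/2$. Start $\mathbb{X}$ in $y_0:=y$. At stage $k\geq0$, run it from $y_k$ for the time $(\epsilon r_k)^2$. If it has stayed in $B(y_k,r_k)$, stop. Otherwise, begin stage $k+1$ at the exit time, from the exit point $y_{k+1}$. This defines a stopping time $T\lesssim r^2$, up to which the path stays within distance $r/2$ of $y$.

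Let $\omega_{y,r}$ be the law of $\mathbb{X}_T$. Stage $k$ contributes a density $\lesssim(1-c_0)^k\lambda^{-3k}/\m(y,r)$, which is summable in $k$. The lower bound comes from stage $0$ and (\ref{killed}). Also,
$$
G1_{B(y,r)}=\int_0^\infty e^{-tH}1_{B(y,r)}\,dt\lesssim r^2+\m(y,r)g(y,r).
$$
This proves a).

By the strong Markov property, $\int\Gamma_{y,r}f$ is the expectation of $\int_0^Tf(\mathbb{X}_t)dt$. This gives the first assertions of b). Keeping only stage $0$ and using (\ref{killed}), we get
$$
\Gamma_{y,r}(x)\gtrsim\int_{\dd(x,y)^2}^{(\epsilon r_0)^2}\frac{dt}{\m(y,\sqrt t)},
$$
which gives the last assertion if $c_*r\leq\epsilon r_0/2$.
\end{proof}

By the definition of $\Gamma$, a function $\Theta=\mathrm{const}+Gf$ satisfies the mean value formula
\begin{align}\label{mv}
\Theta(y)=\int\Theta\,\omega_{y,r}+\int\Gamma_{y,r}\,f.
\end{align}
We also use the equilibrium measure $e_{o,R}$ of a closed ball with center $o$ and radius $R$ \cite{Chung,FOT}. It is carried by $\{\dd(o,\cdot)=R\}$, and $Ge_{o,R}\leq1$ with equality on $B(o,R)$.

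\begin{Lemma}\label{tools}
a) If $\alpha,\beta$ are finite positive measures and $G\alpha\leq G\beta$ outside a bounded set, then $\alpha(X)\leq\beta(X)$.\\
b) Let $\Omega\subset X$ be a Borel set on which $\m(\cdot,1)\gtrsim1$. For every trace class operator $0\leq\gamma\leq1$ in $L^2(X,\IC^q)$ with density $\rho_\gamma$,
$$
\int_\Omega\rho_\gamma^{5/3}\lesssim\Tr((H+1)\gamma).
$$
In particular, $V\leq H+1+C\int V^{5/2}$ for every $V\geq0$ that vanishes outside $\Omega$.
\end{Lemma}

\begin{proof}
a) Integrate against $e_{o,R}$ and let $R\to\infty$.

b) We use Rumin's proof \cite{Rumin} of the Lieb--Thirring inequality. The projection $P_\lambda:=1_{\{H+1\leq\lambda\}}$ vanishes for $\lambda<1$. For $\lambda\geq1$, its density at $x\in\Omega$ is $\lesssim p(1/\lambda,x,x)\lesssim\lambda^{3/2}$. Hence
$$
\Tr((H+1)\gamma)=\int_0^\infty\Tr\big((1-P_\lambda)\gamma(1-P_\lambda)\big)d\lambda\geq\int_\Omega\int_0^\infty\big(\sqrt{\rho_\gamma}-C\lambda^{3/4}\big)_+^2\,d\lambda\,d\m\gtrsim\int_\Omega\rho_\gamma^{5/3}.
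$$
The last assertion follows from the rank one case and Young's inequality.
\end{proof}

\section{Molecular Schr\"odinger operators on admissible spaces}\label{sec3}

The nuclei are described by a positive measure $\nu$ with mass $Z\in(0,\infty)$ and compact support $S$. We assume that
\begin{align}\label{nuc}
\sup_{o\in S}g(o,1)\leq L,\qquad S\subset\bigcup_{j=1}^MB(o_j,1)\quad\text{with }o_j\in S.
\end{align}
For a given $S$, the first condition holds after increasing $L$. It implies
\begin{align}\label{near}
\m(x,r)\approx r^3,\qquad g(x,r)\approx1/r\qquad\text{if }\dd(x,S)\lesssim1\text{ and }r\lesssim1.
\end{align}
Thus $G\nu$ is in $L^{5/2}$ near $S$, is bounded elsewhere, and vanishes at infinity. Since $1_{B(o,R)}e^{-tH}$ is Hilbert--Schmidt, Lemma \ref{tools} b) shows that $G\nu$ is form compact relative to $H$. We can therefore define the form sum
$$
H^{(n)}:=\sum_{i=1}^n\big(H_i-G\nu(x_i)\big)+\sum_{i<j}G(x_i,x_j)\quad\text{in }\textstyle\bigwedge^nL^2(X,\IC^q).
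$$
Let $E(n)$ be the bottom of its spectrum, with $E(0):=0$. A \emph{state} is a normalized element $\phi$ of the form domain of some $H^{(n)}$, and $\langle\cdot\rangle_\phi$ denotes evaluation of a quadratic form at $\phi$. A \emph{ground state} is an eigenvector for the bottom of the spectrum, whether or not this eigenvalue is isolated.

Given $\mu>0$ and a bounded Borel function $v\geq0$ vanishing at infinity, put
$$
\HH_v:=\bigoplus_{n\geq0}\Big(H^{(n)}+\mu n-\sum_{i=1}^nv(x_i)\Big),\qquad\EE_v:=\inf\operatorname{spec}\HH_v,\qquad\DD_v:=\HH_v-\EE_v\geq0.
$$
We will use the following way of inserting an electron. Suppose that $\phi$ vanishes whenever some $x_i$ lies in $B(y,a)$. Let $u_y$ be the $L^2$-normalization of $(a/2-\dd(y,\cdot))_+$, with a fixed spin. Then $\IEE(u_y)\lesssim a^{-2}$ and $u_y^2\lesssim1/\m(y,a)$. As the supports are disjoint, $\phi\wedge u_y$ has the same norm as $\phi$, and
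\begin{align}\label{wedge}
\langle H^{(n+1)}\rangle_{\phi\wedge u_y}=\langle H^{(n)}+\IEE(u_y)\rangle_\phi-\int u_y(x)^2\Big\langle G\nu(x)-\sum_iG(x,x_i)\Big\rangle_\phi\m(dx).
\end{align}

\begin{Lemma}\label{exist}
a) $E(n+1)\leq E(n)$ for all $n$.\\
b) $\EE_v$ is finite and continuous in $v$ for the supremum norm, and $\HH_v$ has a ground state with a definite particle number.
\end{Lemma}

\begin{proof}
a) Apply (\ref{wedge}) to a compactly supported state, and let $y\to\infty$ and then $a\to\infty$.

b) The operator $H-G\nu-v+\mu$ has only finitely many eigenvalues below $\mu/2$. Dropping the repulsion, we see that the bottom $b_n$ of the $n$-th summand of $\HH_v$ tends to $\infty$. So $\EE_v=b_n$ for some $n$. As a finite concave function of $\mu>0$, $\EE_v$ is continuous in $\mu$, and hence in $v$.

If $n=0$, the vacuum is a ground state. Otherwise, use the IMS localization formula to separate the region where all particles lie in a large ball from the regions where one of them is far away. The cutoff to the first region is form compact. In the other regions the energy is at least $b_{n-1}+\mu-o(1)$. Thus the essential spectrum of the $n$-th summand lies in $[b_n+\mu,\infty)$, and $b_n$ is an eigenvalue.
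\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
There is a constant $C=C(L,q)$ such that the following holds for every $L$-admissible space and every $\nu$ satisfying (\ref{nuc}).\\
a) There is a largest integer $N_c$ with $E(N_c)<E(N_c-1)$. The operator $H^{(N_c)}$ has a ground state, and
$$
Z\leq N_c\leq Z+CM.
$$
b) If $n>Z+CM$, then $H^{(n)}$ has no ground state.
\end{Theorem}

The proof occupies the rest of this section. It involves small parameters $\delta$, $\theta$, $\ell_0$, which will be chosen in this order, depending only on $L$ and $q$. Constants $C_\delta$ may also depend on $\delta$, and constants $C'$ on all three parameters. No constant depends on $\nu$, $M$, $\mu$ or $v$.

Define the local length
$$
\ell(x):=\sup\big\{r>0:\ \nu(B(x,r))\leq r^{-3}1_{\{r\leq1\}}\big\}.
$$
This function is $1$-Lipschitz, and $\ell\geq\min(1,Z^{-1/3})$. One has $\dd(x,S)\leq\ell(x)$, with equality if $\ell(x)>1$. Moreover,
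$$
\nu(B(x,\ell(x)))\leq\ell(x)^{-3},\qquad\text{and}\qquad\nu(B(x,2\ell(x)))\geq\ell(x)^{-3}\ \text{ if }\ell(x)<1.
$$
We write $\|f\|_{k;x,t}:=\big(\m(x,t)^{-1}\int_{B(x,t)}|f|^k\big)^{1/k}$.

First we construct the reference density. Part b) below says that it is much larger than the number of fermions per volume which the remaining nuclear potential can hold.

\begin{Lemma}\label{ref}
For every small $\delta>0$ there is a density $\sigma\geq0$ of mass $Z$ such that $G\sigma$ is bounded and continuous, $Y:=G\nu-G\sigma\geq0$, and $\sigma$ and $Y$ vanish where $\dd(\cdot,S)\geq C$. For $x\in X$ and $\ell=\ell(x)$, it has the following properties.\\
a) If $t\leq\ell/2$, then $\|Y\|_{5/2;x,t}\lesssim\ell^{-3}t^{-1}$, and $G(\sigma1_{B(x,t)})\leq C_\delta(t/\ell)^{1/2}\ell^{-4}$ on $B(x,t)$.\\
b) There is a structural $c_1>0$ such that for $\ell\leq c_1$ and $t\leq\delta\ell$, the number $\sigma_*:=\inf_{B(x,t)}\sigma$ satisfies
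$$
\sigma_*\gtrsim\delta^3\ell^{-6},\qquad\|Y\|_{5/2;x,t}^{3/2}\lesssim\delta^{3/2}\sigma_*.
$$
\end{Lemma}

\begin{proof}
We will choose probability measures $\pi_y$, $y\in S$, carried by radii $r\lesssim1$, and put
$$
\sigma:=\iint\omega_{y,r}\,\pi_y(dr)\nu(dy),\qquad\text{so that}\qquad Y=\iint\Gamma_{y,r}\,\pi_y(dr)\nu(dy).
$$
The assertions on mass, sign and support are then clear. We may assume $\ell\lesssim1$, so that (\ref{near}) applies.

Let $r_j:=2^{-j}$ for $0\leq j\leq J$, where $8^J\geq Z$, and pick maximal $r_j$-separated sets $P_j\subset S$. Send each point of $S$ to a nearest point of $P_J$, and each point of $P_{j+1}$ to a nearest point of $P_j$. The fibers form nested Borel partitions of $S$. The cells of level $j$ have diameter at most $4r_j$, and a ball of radius $\lesssim r_j$ meets $\lesssim1$ of them. Call a cell $Q$ of level $j$ \emph{heavy} if $\nu(Q)\geq r_j^{-3}$.

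For each heavy cell $Q\ni y$, of level $j$, let $\pi_y$ give the mass $\delta^3r_j^{-3}/\nu(Q)$ to the radius $7r_j/c_*$. As the cells are nested, these masses add up to at most $2\delta^3$. The remaining mass of $\pi_y$ is distributed like $\delta\ell(y)\xi$, where $\xi\in(0,1/(4\delta))$ has density proportional to $\xi^{1/2}(1+\xi)^{-9/2}$.

Put $d:=\dd(x,y)$ and $f(d):=d^{-1}(1+d/(\delta\ell))^{-3}$. We claim that
\begin{align}
Y(x)&\lesssim\int_{B(x,\ell/3)}f(d)\,\nu(dy)+\delta^3\ell^{-4},\label{s1}\\
\sigma(x)&\lesssim(\delta\ell)^{-3/2}\int_{B(x,\ell/3)}d^{-3/2}\,\nu(dy)+\delta^3\ell^{-6},\label{s2}\\
\sigma(x)&\gtrsim(\delta\ell)^{-3/2}\int_{B(x,c_*\ell/16)}f(d)^{3/2}\,\nu(dy)+\delta^3\ell^{-6}\quad\text{if }\ell\leq2c_1.\label{s3}
\end{align}
The continuous part of $\pi_y$ contributes at $x$ only if $d<\ell(y)/4$, and then $d<\ell/3$ and $\ell(y)\approx\ell$. The first terms in (\ref{s1}) and (\ref{s2}) follow by integrating the upper bounds of Lemma \ref{bal} over $\xi>d/(\delta\ell(y))$. The first term in (\ref{s3}) comes from $\xi\in(\xi_0,2\xi_0)$, where $\xi_0:=d/(c_*\delta\ell(y))$.

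A heavy cell of level $j$ spreads the charge $\delta^3r_j^{-3}$. It contributes at $x$ only if it lies in $B(x,Cr_j)$, which forces $\ell\lesssim r_j$. Summing over these $j$ gives the second term in (\ref{s2}). In the same way, the points with $d\geq\ell/3$ give the second term in (\ref{s1}). The points with $d<\ell/3$ are covered by the first term, since $\delta^3/d\lesssim f(d)$ there.

Finally, let $r_j\approx C\ell$ with $C$ large. One of the boundedly many cells of level $j$ that meet $B(x,2\ell)$ is then heavy. It lies within distance $6r_j$ of $x$, and gives the second term in (\ref{s3}). This proves the claim.

a) For $x'\in B(x,t)$ we have $\ell(x')\approx\ell$ and $B(x',\ell(x')/3)\subset B(x,\ell)$. The last ball has charge at most $\ell^{-3}$. So (\ref{s1}), (\ref{s2}) and Minkowski's inequality give
$$
\|Y\|_{5/2;x,t}\lesssim\ell^{-3}t^{-1},\qquad\|\sigma\|_{5/3;x,t}\leq C_\delta\ell^{-9/2}t^{-3/2}.
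$$
Since $\|G(x',\cdot)\|_{5/2;x,t}\lesssim1/t$, H\"older's inequality gives the bound on the potential. As $\sigma\in L^{5/3}$ has compact support, $G\sigma$ is bounded and continuous.

b) With $c:=c_*/64$ and $\delta$ small, the same argument and (\ref{s3}) give
\begin{align*}
\|Y\|_{5/2;x,t}&\lesssim\int_{B(x,c\ell)}f(t+d)\,\nu(dy)+\delta^3\ell^{-4},\\
\sigma_*&\gtrsim(\delta\ell)^{-3/2}\int_{B(x,c\ell)}f(t+d)^{3/2}\,\nu(dy)+\delta^3\ell^{-6}.
\end{align*}
Now apply H\"older's inequality to the first integral, using $\nu(B(x,c\ell))^{1/2}\leq\ell^{-3/2}$.
\end{proof}

The electrons are smeared at the smaller scale $\theta\ell$. Put $\omega_y:=\omega_{y,\theta\ell(y)}$ and $\Gamma_y:=\Gamma_{y,\theta\ell(y)}$. For $x\in X$ and $\Omega\subset X$, define the multiplication operators
$$
\varrho(x):=\sum_i\omega_{x_i}(x),\quad\Psi(x):=G(\sigma-\varrho)(x),\quad I(x):=\sum_i\Gamma_{x_i}(x),\quad N(\Omega):=\sum_i1_\Omega(x_i).
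$$
The potential felt by a further electron at $x$ is then
\begin{align}\label{split}
G\nu(x)-\sum_iG(x,x_i)=\Psi(x)+Y(x)-I(x).
\end{align}
Inserting an electron yields an upper bound for $\Psi$.

\begin{Lemma}\label{add}
Let $w:=\ell^{-4}+\ell^{-2}$. If $\theta$ is smaller than a structural constant, then
$$
\Psi(x)\leq\DD_v+\mu+C_\delta w(x)\quad\text{for all }x\in X.
$$
\end{Lemma}

\begin{proof}
We have $\Psi\leq G\sigma$, and $G\sigma$ is bounded and vanishes at infinity. Hence there is a smallest $K\in[1,\infty)$ such that $\Psi(y)\leq\DD_v+\mu+Kw(y)$ for all $y$. We have to bound $K$.

Fix $x$ and a state $\phi$. Put $\ell:=\ell(x)$, $r:=\beta\ell$ and $F:=(1-\beta)^{-4}Kw(x)$, where $\beta\in(0,1/2)$ will be chosen below. Assume $2\theta\ell\leq c_*r/16$. Then
$$
\Theta(y):=\langle\DD_v+\mu+F-\Psi(y)\rangle_\phi\geq0\quad\text{for }y\in B(x,r).
$$
Let $\bar n:=\langle N(B(x,c_*r/2))\rangle_\phi$. By (\ref{mv}) and Lemmas \ref{bal} and \ref{ref} a),
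\begin{align}\label{a1}
\Theta(x)\geq\int\Theta\,\omega_{x,r}+\frac{c\,r^2\bar n}{\m(x,r)}-C_\delta w(x).
\end{align}

Let $0<a\leq c_*r/16$ and $y\in B(x,c_*r/4)$. Choose Lipschitz functions $J_0,J_1$ of $\min_i\dd(x_i,y)$ with $J_0^2+J_1^2=1$, such that $J_0=0$ if this minimum is at most $a$, and $J_1=0$ if it is at least $2a$. By locality, the full gradient of the minimum is bounded by $L$, whatever the particle number. The IMS formula therefore gives
$$
\langle\DD_v\rangle_{J_0\phi}+\langle\DD_v\rangle_{J_1\phi}\leq\langle\DD_v\rangle_\phi+Ca^{-2}.
$$
We insert $u_y$ into $J_0\phi$, using (\ref{wedge}), (\ref{split}) and $\DD_v,Y,v\geq0$. For $J_1\phi$ we use the definition of $K$. This yields
\begin{align*}
\int u_y^2\langle\Psi\rangle_{J_0\phi}&\leq\langle\DD_v+\mu+Ca^{-2}\rangle_{J_0\phi}+\int u_y^2\langle I\rangle_\phi,\\
\int u_y^2\langle\Psi\rangle_{J_1\phi}&\leq\langle\DD_v+\mu+F\rangle_{J_1\phi}.
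\end{align*}
Adding these, and using $J_1^2\leq N(B(y,2a))$, we get
$$
\int u_y^2\,\Theta\geq F-Ca^{-2}-F\langle N(B(y,2a))\rangle_\phi-\int u_y^2\langle I\rangle_\phi.
$$
Now average over $y\in B(x,c_*r/4)$. The average of $u_y^2$ is $\lesssim1_{B(x,c_*r/3)}/\m(x,r)\lesssim\omega_{x,r}$. Since $\m(\cdot,2a)\lesssim a^3$ and $\int\Gamma_{x_i}\lesssim\theta^2\ell(x_i)^2$, the two error terms involving $\phi$ have averages $\lesssim\bar n(Fa^3+\theta^2\ell^2)/\m(x,r)$. So (\ref{a1}) gives
$$
\Theta(x)\geq c_2F-Ca^{-2}-C_\delta w(x)+\frac{\bar n}{\m(x,r)}\big(cr^2-CFa^3-C\theta^2\ell^2\big),
$$
with constants independent of $\beta$.

Fix $\beta$ so that $(1-c_2)(1-\beta)^{-4}\leq1-c_2/2$. Take $a:=\min\{c_*r/16,(\epsilon r^2/F)^{1/3}\}$. If $\epsilon$ and $\theta$ are structurally small, the last bracket is nonnegative. Moreover $a^{-2}\lesssim K^{2/3}w(x)$. We conclude that
$$
\langle\Psi(x)-\DD_v-\mu\rangle_\phi=F-\Theta(x)\leq\big((1-c_2/2)K+CK^{2/3}+C_\delta\big)w(x).
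$$
As $x$ and $\phi$ were arbitrary, the minimality of $K$ implies $K\leq C_\delta$.
\end{proof}

Conversely, removing an electron turns upper bounds for $\Psi$ into upper bounds for the density. Part a) of the next lemma is the only place where Pauli's principle enters quantitatively.

\begin{Lemma}\label{remove}
Let $x\in X$, $\ell=\ell(x)$, and $t\approx\theta\ell$ with $t\leq\ell/2$. Assume that, for some $U\in\IR$,
\begin{align}\label{hyp}
\Psi(y)+v(y)\leq\DD_v+\mu+U\quad\text{for all }y\in B(x,t).
\end{align}
Let $\phi$ be a ground state of $\HH_v$, and $\bar n:=\langle N(B(x,t/2))\rangle_\phi$.\\
a) If $\ell\leq1$, then $t^{-3}\bar n\lesssim\|Y\|_{5/2;x,t}^{3/2}+U_+^{3/2}+t^{-4}$.\\
b) If $\ell\geq\ell_0$, then $t^2\bar n/\m(x,t)\leq C'(U_++g(x,\ell))$. If in addition $U\leq-C'/\ell$, then $\bar n\leq C'\ell^{-7/2}/|U|$.
\end{Lemma}

\begin{proof}
Put $\chi:=(1-\dd(x,\cdot)/t)_+^4$, $\chi_i:=\chi(x_i)$ and $I_i:=\sum_{j\neq i}\Gamma_{x_j}(x_i)$. Let $0\leq\gamma\leq1$ be the one-particle density matrix of $\phi$, let $\rho$ be its density, and put $T:=\Tr(H\chi\gamma\chi)$.

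Test the equation $\DD_v\phi=0$ with $\sum_i\chi_i^2\phi$. In the $i$-th summand, fix the position and spin of the $i$-th electron. The resulting slice of $\phi$ is antisymmetric in the other variables. By (\ref{split}), the operator $\DD_v$ is the sum of $H_i-Y(x_i)+I_i$ and of the operator $\DD_v+\mu-\Psi(x_i)-v(x_i)$ acting on this slice. The latter is at least $-U$, by (\ref{hyp}). The IMS formula for $H_i$ now gives
\begin{align}\label{r1}
T+\Big\langle\sum_i\chi_i^2I_i\Big\rangle_\phi\leq\int(Y+U)\chi^2\rho+\int|\nabla\chi|^2\rho.
\end{align}

The repulsion absorbs the localization error. Namely, for every $\lambda>0$ and almost every configuration,
\begin{align}\label{r2}
\sum_i|\nabla\chi|^2(x_i)\leq\sum_i\chi_i^2\big(\lambda+\tfrac12I_i\big)+Ct^{-5}\big(\lambda^{-1}+\lambda^{-3/2}\big).
\end{align}
To see this, consider the layer $\{u<t-\dd(x,\cdot)\leq2u\}$, where $u=2^{-j}t$ and $j\geq1$. On it $|\nabla\chi|^2\lesssim\chi^2/u^2$ and $\chi^2\approx(u/t)^8$. So only the layers with $u\lesssim\lambda^{-1/2}$ matter. Split such a layer into $\lesssim(t/u)^3$ sets of diameter at most $cu$. If one of them contains $k$ electrons, each of these has $I_i\gtrsim(k-1)/u$ by Lemma \ref{bal}. Their contribution to $\sum_i(|\nabla\chi|^2(x_i)-\frac12\chi_i^2I_i)$ is thus nonpositive unless $k\lesssim1+1/u$. In any case it is $\lesssim(u/t)^8(u^{-2}+u^{-3})$. The whole layer contributes $\lesssim t^{-5}(u^3+u^2)$, and summing over $u$ proves (\ref{r2}).

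Combining (\ref{r1}) and (\ref{r2}), we obtain
\begin{align}\label{r3}
T+\frac12\Big\langle\sum_i\chi_i^2I_i\Big\rangle_\phi\leq\int(Y+U+\lambda)\chi^2\rho+Ct^{-5}\big(\lambda^{-1}+\lambda^{-3/2}\big).
\end{align}
It suffices to estimate $n_\chi:=\int\chi^2\rho$, since $\bar n\leq2^8n_\chi$.

a) Take $\lambda=t^{-2}$. Lemma \ref{tools} b), applied to $\chi\gamma\chi$, and Young's inequality give
$$
\int(\chi^2\rho)^{5/3}\lesssim t^3\big(\|Y\|_{5/2;x,t}+U_++t^{-2}\big)^{5/2}+t^{-3}.
$$
The assertion follows from H\"older's inequality, as $t^{-18/5}\leq t^{-4}$.

b) We have $Y1_{B(x,t)}\leq H+C'/\ell$. Indeed, the left side vanishes if $\ell\geq C$, and otherwise Lemmas \ref{tools} b) and \ref{ref} a) apply. With $\lambda=1/\ell$, (\ref{r3}) becomes
$$
\frac12\Big\langle\sum_i\chi_i^2I_i\Big\rangle_\phi\leq(U+C'/\ell)\,n_\chi+C'\ell^{-7/2}.
$$
This gives the second assertion.

For the first one, put $b:=t^2/\m(x,t)$ and split $B(x,t)$ into $\lesssim1$ sets of diameter at most $ct$. Two electrons in the same set have $\Gamma_{x_j}(x_i)\gtrsim b$. By the Cauchy--Schwarz inequality, the left side above is at least $cb\,n_\chi^2-Cb\,n_\chi$. By (\ref{green}), each of $b$, $1/\ell$ and $\ell^{-7/2}$ is at most $C'g(x,\ell)$. Distinguishing $n_\chi\leq1$ from $n_\chi>1$, we get $b\,n_\chi\leq C'(U_++g(x,\ell))$.
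\end{proof}

The excess charge will be carried by a multiple of the density
$$
\kappa:=\sum_{j=1}^M\sum_{k=0}^\infty2^{-k}\frac{1_{B(o_j,2^k)}}{\m(o_j,2^k)},\qquad\int\kappa=2M.
$$
Its potential is bounded and continuous. Every $x$ lies within distance $1+\ell(x)$ of some $o_j$, so
\begin{align}\label{kap}
\kappa(x)\gtrsim\frac1{(1+\ell(x))\,\m(x,1+\ell(x))},\qquad G\kappa(x)\gtrsim g(x,1+\ell(x)).
\end{align}
The following screening inequality is the core of the paper. Its part b) is needed only in Section \ref{sec4}.

\begin{Proposition}\label{screen}
One can choose $\delta,\theta,\ell_0$ and constants $z,A,\mu_0\geq1$, all depending only on $L$ and $q$, such that
$$
z^{-1}\DD_0+\Psi(x)+G\eta(x)\geq0\quad\text{for all }x\in X
$$
in each of the following situations:\\
a) $\mu>0$ is arbitrary and $\eta=A\kappa$;\\
b) $\nu$ is a point charge with $Z\geq\ell_0^{-3}$, $M=1$, $\mu=\mu_0$, and $\eta=\kappa-\sigma1_{\{\ell\geq2\ell_0\}}$.\\
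Once $\delta$ and $\theta$ are fixed, any sufficiently small $\ell_0$ can be used.
\end{Proposition}

\begin{proof}
In both situations $\sigma+\eta\geq\kappa$. In situation b) we have $\ell=\max\{\dd(o_1,\cdot),Z^{-1/3}\}$. There $\sigma\leq C'$ on $\{\ell\geq2\ell_0\}$ by (\ref{s2}), and so $G\eta\geq-C'$.

By Lemma \ref{bal} a), there is a structural $z\geq1$ such that
\begin{align}\label{harn}
\omega_{y,t}\leq\frac z2\,\omega_{x,2t/c_*}\quad\text{whenever }\dd(x,y)<t.
\end{align}
This is our form of Harnack's inequality, and $z$ will be the test charge.\vspace{1mm}

\emph{Step 1: the minimum point.} Put $v_x(y):=zG\omega_y(x)$. The bottom of the spectrum of the operator in question is
$$
W(x):=z^{-1}(\EE_{v_x}-\EE_0)+G(\sigma+\eta)(x).
$$
We have $v_x\leq zG(x,\cdot)$, and the densities $\omega_y$ are uniformly bounded for $y$ in a bounded set. Hence $v_x$ is bounded, vanishes at infinity, and depends continuously on $x$ in the supremum norm. Treating $\dd(x,y)<\ell(x)/2$ by Lemma \ref{bal} a), and the other $y$ by (\ref{green}), we find $\|v_x\|_\infty\leq C'g(x,\ell(x))$. This tends to $0$ as $x\to\infty$. By Lemma \ref{exist} b), $W$ is continuous and $\liminf_{x\to\infty}W(x)\geq0$.

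Suppose the proposition fails. Then $W$ has a negative minimum at some point $x$. Fix this point, and put $v:=v_x$ and $\ell:=\ell(x)$. The operators
$$
\Theta(y):=z^{-1}\DD_0+G(\sigma+\eta-\varrho)(y)-W(x)
$$
satisfy
\begin{align}\label{touch}
\Theta(y)\geq0\quad\text{for all }y,\qquad\Theta(x)=z^{-1}\DD_v,\qquad\Psi(y)\leq\Theta(y)-G\eta(y).
\end{align}
We use the radii $s:=\theta\ell$, $t:=6s$, $r:=2t/c_*$ and $t':=4r$, with $\theta$ so small that $t'\leq\delta\ell$.

Let $\phi$ be a ground state of $\HH_v$. We will show that
\begin{align}\label{goal}
\langle\varrho(y)\rangle_\phi<\sigma(y)+\eta(y)\quad\text{for all }y\in B(x,s).
\end{align}
This is a contradiction, because (\ref{mv}) and (\ref{touch}) then give
$$
0=\langle\Theta(x)\rangle_\phi=\int\langle\Theta\rangle_\phi\,\omega_{x,s}+\int\Gamma_{x,s}\big(\sigma+\eta-\langle\varrho\rangle_\phi\big)>0.
$$
Only electrons in $B(x,3s)$ contribute to (\ref{goal}). So, with $\bar n:=\langle N(B(x,t/2))\rangle_\phi$,
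\begin{align}\label{dens}
\langle\varrho(y)\rangle_\phi\lesssim\bar n/\m(x,t)\quad\text{for }y\in B(x,s).
\end{align}

\emph{Step 2: the potential near the minimum point.} Let $y\in B(x,t)$ and put $h(y):=\int(G\eta)\,\omega_{y,t}$. Apply (\ref{mv}) at $y$ to the last inequality of (\ref{touch}). Then use $\Theta\geq0$, (\ref{harn}), and (\ref{mv}) at $x$. Since $\varrho\geq0$ and $\sigma+\eta\geq0$, this gives
\begin{align*}
\Psi(y)&\leq\int\Theta\,\omega_{y,t}+\int\Gamma_{y,t}\,\sigma-h(y),\\
\int\Theta\,\omega_{y,t}&\leq\frac z2\int\Theta\,\omega_{x,r}\leq\frac12\DD_v+\frac z2\int\Gamma_{x,r}\,\varrho.
\end{align*}
By Lemma \ref{ref} a), $\int\Gamma_{y,t}\sigma\leq C_\delta\theta^{1/2}\ell^{-4}$. By Lemma \ref{bal},
$$
z\int\Gamma_{x,r}\,\varrho\leq\sum_iv'(x_i),\qquad\text{where }v':=\frac{Cs^2}{\m(x,s)}\,1_{B(x,t'/2)}.
$$
Moreover $\sum_iv'(x_i)=\HH_v-\HH_{v+v'}\leq\DD_v+\EE_v-\EE_{v+v'}$. Thus (\ref{hyp}) holds on $B(x,t)$ with
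\begin{align}\label{U}
U:=\frac12(\EE_v-\EE_{v+v'})+\sup_{B(x,t)}v+C_\delta\theta^{1/2}\ell^{-4}-\inf_{B(x,t)}h-\mu.
\end{align}

To bound the first term, use a ground state $\phi'$ of $\HH_{v+v'}$ as a trial state for $\HH_v$. This gives
\begin{align}\label{shift}
\EE_v-\EE_{v+v'}\lesssim\frac{s^2\bar n'}{\m(x,s)},\qquad\bar n':=\langle N(B(x,t'/2))\rangle_{\phi'}.
\end{align}
By Lemma \ref{bal} a), $v+v'\lesssim g(x,s)$ on $B(x,t')$. So by Lemma \ref{add}, we may apply Lemma \ref{remove} to $\phi'$ on this ball, with the constant
$$
U':=C_\delta w(x)+Cg(x,s).
$$

\emph{Step 3: the case $\ell<\ell_0$.} Here (\ref{near}) applies. Let $\ell_0\leq c_1$ be small in terms of $\theta$. Then $g(x,s)\approx1/s\leq\theta^{1/2}\ell^{-4}$, and $U'\leq C_\delta\ell^{-4}$. Lemmas \ref{remove} a) and \ref{ref} a) give
$$
\bar n'\leq C_\delta s^3\big((\ell^{-3}/s)^{3/2}+\ell^{-6}+s^{-4}\big)\leq C_\delta\theta^{3/2}\ell^{-3}.
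$$
We have $h+\mu\geq0$, provided $\mu_0\geq C'$ in situation b). So (\ref{U}) and (\ref{shift}) yield the improved bound $U\leq C_\delta\theta^{1/2}\ell^{-4}$.

Now apply Lemma \ref{remove} a) to $\phi$. By (\ref{dens}) and Lemma \ref{ref} b), for $y\in B(x,s)$,
$$
\langle\varrho(y)\rangle_\phi\leq\big(C\delta^{3/2}+C_\delta\theta^{3/4}+C_\delta\theta^{-4}\ell_0^2\big)\inf_{B(x,t)}\sigma.
$$
Choose $\delta$, then $\theta$, then $\ell_0$ so that each of the three terms is at most $1/4$. Since $\eta\geq0$ on $B(x,s)$, (\ref{goal}) follows.\vspace{1mm}

\emph{Step 4: the case $\ell\geq\ell_0$.} The three small parameters are now fixed. Write $g:=g(x,\ell)$, so that $1/\ell\lesssim g\leq C'$ and $U'\leq C'g$. By Lemma \ref{remove} b) for $\phi'$ and (\ref{shift}), $\EE_v-\EE_{v+v'}\leq C'g$. Hence
$$
U\leq C'g-\inf_{B(x,t)}h-\mu.
$$
In situation a) we have $h\geq Ag/C'$ by (\ref{kap}), and in situation b) we have $h\geq-C'$. Given any $\Lambda>0$, we can therefore choose $A$ and $\mu_0$, independently of $x$, so that $U\leq-\Lambda/\ell$. For large $\Lambda$, Lemma \ref{remove} b) for $\phi$, together with (\ref{dens}) and (\ref{kap}), gives
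$$
\langle\varrho(y)\rangle_\phi\leq\frac{C'\ell^{-5/2}}{\Lambda\,\m(x,\ell)}<\kappa(y)\leq\sigma(y)+\eta(y)\quad\text{for }y\in B(x,s).
$$
This is (\ref{goal}), and the proof is complete.
\end{proof}

From now on all parameters are fixed, so all constants are structural.

\begin{proof}[Proof of Theorem \ref{main}]
Put $N_*:=Z+2AM$. Let $\mu>0$, and let $\phi$ be a ground state of $\HH_0$ with $k$ electrons. Proposition \ref{screen} a) gives $G\langle\varrho\rangle_\phi\leq G(\sigma+A\kappa)$. As $\langle\varrho\rangle_\phi$ has mass $k$, Lemma \ref{tools} a) gives $k\leq N_*$. Consequently, for all $n$,
$$
E(n)+\mu n\geq\EE_0\geq E_*:=\min_{k\leq N_*}E(k).
$$
Letting $\mu\to0$, we see that $E_*=\min_nE(n)$. Let $N_c\leq N_*$ be the smallest minimizer. For all small $\mu$, the ground states of $\HH_0$ are exactly those of $H^{(N_c)}$. In particular $H^{(N_c)}$ has a ground state $\phi$.

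Lemma \ref{add} with $\mu\to0$ gives $G\sigma\leq G\langle\varrho\rangle_\phi+Cw$. For every $\epsilon>0$, (\ref{green}) shows that $Cw\leq\epsilon G(o_1,\cdot)$ outside a bounded set. Hence $Z\leq N_c$ by Lemma \ref{tools} a). As $E(n)$ is nonincreasing, this proves a).

Finally, let $\psi$ be a ground state of $H^{(n)}$ with $n\geq N_c$. Then $\langle\DD_0\rangle_\psi\leq\mu n$. Proposition \ref{screen} a) with $\mu\to0$ gives $G\langle\varrho\rangle_\psi\leq G(\sigma+A\kappa)$, and so $n\leq N_*$. This proves b).
\end{proof}

In view of Remark \ref{ex}, we obtain:

\begin{Corollary}\label{cor}
Consider $M$ point nuclei $R_1,\dots,R_M\in X$ with arbitrary positive charges of sum $Z$. Then $Z\leq N_c\leq Z+CM$ in each of the following cases.\\
a) $X$ is a nonparabolic noncollapsed $\mathrm{RCD}(0,3)$ space, for instance a nonparabolic complete Riemannian $3$-manifold with $\mathrm{Ric}\geq0$. Here $C$ depends only on $q$ and on an upper bound for
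$$
\max_j\int_1^\infty\frac{r\,dr}{\m(B(R_j,r))}.
$$
If the asymptotic volume ratio of $X$ is positive, then $C$ depends only on $q$ and on this ratio.\\
b) $X=\IR^3$ and $H=-\mathrm{div}(a\nabla)$ as in Remark \ref{ex}. Here $C$ depends only on $q$ and on the ellipticity constants.
\end{Corollary}

\section{Application to atoms}\label{sec4}

For a single nucleus, the operator inequalities of Section \ref{sec3} also control the energy and the location of the outer electrons. In $\IR^3$, uniform bounds for the ionization energy and the radius are due to \cite{OpenAI}.

\begin{Theorem}\label{atoms}
Let $X$ be $L$-admissible, and let $\nu$ be a point charge $Z$ at a point $o$ with $g(o,1)\leq L$. Let $n\geq Z-2$.\\
a) One has $E(n)-E(N_c)\leq C$. In particular, $E(Z-1)-E(Z)\leq C$ for all $Z\in\mathbb{N}$.\\
b) If $\rho$ is the one-particle density of a ground state of $H^{(n)}$, then
$$
\int_{\{\dd(o,\cdot)>r\}}\rho\approx r^{-3}\qquad\text{for }CZ^{-1/3}\leq r\leq1/C.
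$$
\end{Theorem}

\begin{proof}
a) If $Z\leq\ell_0^{-3}$, then $G\nu\leq H+C$, and so $0\geq E(n)\geq E(N_c)\geq-CN_c\geq-C$.

Let $Z\geq\ell_0^{-3}$. By Lemma \ref{ref} b), the mass of $\sigma$ in $\{2\ell_0\leq\ell\leq4\ell_0\}$ is at least $c\,\delta^3\ell_0^{-3}$, with $c$ independent of $\ell_0$. We may assume that $\ell_0$ was chosen so small that this is at least $4$. Take $\mu=\mu_0$, and let $\phi$ be a ground state of $\HH_0$ with $k$ electrons. Proposition \ref{screen} b) and Lemma \ref{tools} a) give
$$
k\leq\int(\sigma+\eta)\leq Z-2\leq n.
$$
On the other hand, $G(\sigma-\langle\varrho\rangle_\phi)\leq\mu_0+Cw$ by Lemma \ref{add}. Integrate this against $e_{o,R}$, where $R\approx1$ is such that $\sigma$ is supported in $B(o,R)$. The mass of $e_{o,R}$ is $\lesssim1$, and so $Z-k\leq C$. Therefore
$$
E(n)\leq E(k)\leq E(N_c)+\mu_0(N_c-k)\leq E(N_c)+C.
$$

b) Let $\psi$ be the ground state, and put $\tilde\rho:=\langle\varrho\rangle_\psi$. By Theorem \ref{main} b), $|n-Z|\leq C$. By part a), $\langle\DD_0\rangle_\psi\leq C+\mu n$. Letting $\mu\to0$ in Proposition \ref{screen} a) and Lemma \ref{add}, we get
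$$
-C\leq G(\sigma-\tilde\rho)\leq C(1+w).
$$
By (\ref{near}), $e_{o,r}$ has mass $\lesssim r$. Hence $u:=1-Ge_{o,r}$ takes values in $[0,1]$, vanishes on $B(o,r)$, and is at least $1/2$ outside $B(o,Cr)$. Integration against $e_{o,r}$ gives
$$
-C\leq\int u\,\tilde\rho-\int u\,\sigma\leq Cr^{-3}.
$$
By (\ref{s2}) and (\ref{s3}), $\int u\,\sigma\approx r^{-3}$. So $\int u\,\tilde\rho\approx r^{-3}$ for $Z^{-1/3}\leq r\leq1/C$. The assertion follows, because smearing changes $\max\{\dd(o,\cdot),Z^{-1/3}\}$ by a factor of at most $2$.
\end{proof}

The regularity results of \cite{Gun} hold under any lower Ricci bound. For the excess charge, the sign of this bound matters. In the last result we drop admissibility, and define $H^{(n)}$ by the same formula, with $H=-\Delta$.

\begin{Proposition}\label{counter}
There is a universal $C$ such that for every integer $k\geq2$ the following exist:
\begin{itemize}
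\item a complete nonparabolic Riemannian $3$-manifold with $|\mathrm{Sec}|\leq C$ and injectivity radius at least $1/C$;
\item a point $o$ with $\m(o,r)\geq r^3/C$ for all $r>0$;
\item a point charge $Z\in(0,1)$ at $o$ with $E(n)<E(n-1)$ for some $n\geq k/C$.
\end{itemize}
\end{Proposition}

\begin{proof}
Take the round $3$-sphere of radius $k$ and a rotation of order $k$ along a great circle. Let $o$ be a fixed point of the rotation. Remove unit balls around $k$ equally spaced points of the circle. Attach $k$ copies of $\{x\in\IR^3:|x|\geq1\}$ equivariantly, by necks of uniformly bounded geometry. The geometric assertions are then clear.

By symmetry, $G(o,\cdot)$ has flux $1/k$ through each end. Put $a:=Z/(4\pi k)$. On each end, $G\nu$ has spherical means $a/|x|$, and it is asymptotic to $a/|x|$.

Thus $G\nu$ is bounded by the function equal to $2a/|x|$ on the ends and to $0$ elsewhere, plus $Z$ times a fixed compactly supported potential with a Coulomb singularity. By nonparabolicity, the second term is at most $H/2$ if $Z$ is small. On each end, $2a/|x|\leq1/(8|x|^2)+8a^2$. Hardy's inequality $\int|f|^2/|x|^2\leq4\int|\nabla f|^2$ holds on $\{|x|\geq1\}$ without a boundary condition. Hence
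$$
E(n)\geq-8a^2n\quad\text{for all }n.
$$

For an upper bound, dilate a fixed smooth normalized radial function to a function $u$ supported in $\{R<|x|<2R\}$, with $R\geq1$. Then $\int|\nabla u|^2=T/R^2$ and $\int u^2/|x|=b/R$, with universal $T,b>0$. Take the Slater determinant of the $k$ copies of $u$, one on each end, and let $\rho_1,\dots,\rho_k$ be their densities. Let $D$ denote the Euclidean integral $\iint u(x)^2u(y)^2/(4\pi|x-y|)$.

By symmetry, the potential of $\sum_j\rho_j$ has no flux through the necks. Its spherical means are therefore the Euclidean ones, and $\sum_{i,j}\int\rho_iG\rho_j=kD$. On each end, $G$ dominates the Dirichlet Green function, whose radial part is
$$
\frac1{4\pi}\Big(\frac1{\max(|x|,|y|)}-\frac1{|x||y|}\Big).
$$
So $\int\rho_jG\rho_j\geq D-b^2/(4\pi R^2)$. It follows that
$$
E(k)\leq k\Big(\frac{T+b^2/(8\pi)}{R^2}-\frac{ab}R\Big)\leq-c\,ka^2,
$$
if $R$ is a large universal multiple of $1/a$. Hence $E(k)<E(n)$ for all $n<ck/8$, which proves the claim.
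\end{proof}

\begin{thebibliography}{99}
\bibitem{Aronson} D. G. Aronson: Bounds for the fundamental solution of a parabolic equation. Bull. Amer. Math. Soc. 73 (1967), 890--896.
\bibitem{BL} R. Benguria, E. H. Lieb: Proof of the stability of highly negative ions in the absence of the Pauli principle. Phys. Rev. Lett. 50 (1983), 1771--1774.
\bibitem{BH} I. Blank, Z. Hao: The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators. Comm. Anal. Geom. 23 (2015), 129--158.
\bibitem{Chung} K. L. Chung: Probabilistic approach in potential theory to the equilibrium problem. Ann. Inst. Fourier 23 (1973), 313--322.
\bibitem{DG} G. De Philippis, N. Gigli: Non-collapsed spaces with Ricci curvature bounded from below. J. \'Ec. polytech. Math. 5 (2018), 613--650.
\bibitem{Enciso} A. Enciso: Coulomb systems on Riemannian manifolds and stability of matter. Ann. Henri Poincar\'e 12 (2011), 723--741.
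\bibitem{FS} C. Fefferman, L. Seco: Asymptotic neutrality of large ions. Comm. Math. Phys. 128 (1990), 109--130.
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda: Dirichlet forms and symmetric Markov processes. Second edition, de Gruyter, 2011.
\bibitem{Gun2} B. G\"uneysu: Nonrelativistic hydrogen type stability problems on nonparabolic 3-manifolds. arXiv:1203.4064.
\bibitem{Gun} B. G\"uneysu: $\mathrm{RCD}^*(K,N)$ spaces and the geometry of multi-particle Schr\"odinger semigroups. arXiv preprint, September 2019.
\bibitem{JLZ} R. Jiang, H. Li, H. Zhang: Heat kernel bounds on metric measure spaces and some applications. Potential Anal. 44 (2016), 601--627.
\bibitem{Lieb} E. H. Lieb: Bound on the maximum negative ionization of atoms and molecules. Phys. Rev. A 29 (1984), 3018--3028.
\bibitem{LSST} E. H. Lieb, I. M. Sigal, B. Simon, W. Thirring: Approximate neutrality of large-$Z$ ions. Comm. Math. Phys. 116 (1988), 635--644.
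\bibitem{LS} E. H. Lieb, B. Simon: The Thomas--Fermi theory of atoms, molecules and solids. Adv. Math. 23 (1977), 22--116.
\bibitem{OpenAI} OpenAI: Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms. Preprint, 24 September 2026, github.com/openai/math.
\bibitem{Rumin} M. Rumin: Balanced distribution-energy inequalities and related entropy bounds. Duke Math. J. 160 (2011), 567--597.
\bibitem{SC} L. Saloff-Coste: Uniformly elliptic operators on Riemannian manifolds. J. Differential Geom. 36 (1992), 417--450.
\bibitem{SSS} L. Seco, I. M. Sigal, J. P. Solovej: Bound on the ionization energy of large atoms. Comm. Math. Phys. 131 (1990), 307--315.
\bibitem{Simon} B. Simon: Schr\"odinger operators in the twenty-first century. In: Mathematical Physics 2000, Imperial College Press, 2000, 283--288.
\bibitem{Solovej} J. P. Solovej: The ionization conjecture in Hartree--Fock theory. Ann. of Math. 158 (2003), 509--576.
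\bibitem{Stuart} D. Stuart: Electrostatic inequalities and stability of matter on asymptotically Euclidean manifolds. arXiv:2610.06624.
\end{thebibliography}

\end{document}
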